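# Existence and exact number of dark solitons in stationary nonlinear Schrödinger equations with periodic coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the existence of dark solitons in defocusing Schrödinger equations with periodic potential and periodic nonlinearity. For the cubic equation we also count them. Unless the equation reduces to an autonomous one, the number of one-node dark solitons per period lies between two and the number of sign changes of an explicit expression in the coefficients. The bound is sharp and requires neither symmetry nor smallness. In particular, a sinusoidal optical lattice of any depth carries exactly two such solitons per period, both nondegenerate.

## 1. Introduction

A dark soliton is a localized dip in a nonvanishing wave, across which the wave changes sign. In a homogeneous defocusing medium it can be placed anywhere. In a Bose–Einstein condensate in an optical lattice, or in a layered optical material, it feels an effective periodic potential and can rest only at certain positions [1]. The stationary states of such systems satisfy

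$$-u_{xx}+(\lambda+V(x))u+g(x)f(u)u=0. \tag{1}$$

Throughout, $V$ and $g$ are continuous and $T$-periodic, $g>0$, and

$$f\in C^1(\mathbb R),\qquad f(-u)=f(u)\ge 0,\qquad f'(u)>0\ \text{ for } u>0. \tag{2}$$

A *dark soliton* is a real solution with $u/u_+\to\pm1$ as $x\to\pm\infty$, where $u_+$ is a positive $T$-periodic solution. We call it *fundamental* if it has exactly one zero, and *nondegenerate* if the linearization of (1) about it has no nonzero solution in $L^2(\mathbb R)$. Let $N$ be the number of fundamental dark solitons modulo translations by $T$, and $N_{\rm deg}$ the number of degenerate ones among them.

Torres and Konotop [2] proved existence for a cubic–quintic equation with an even potential. For $V=0$ and even $g$, existence was proved by Belmonte-Beitia and Torres [3] for $f(u)=u^2$, and by Belmonte-Beitia and Cuevas [4] for general $f$. Both papers restrict the oscillation of $g$; in the cubic case they require $g_{\min}>g_{\max}/3$. Sourdis [5] removed this restriction and the evenness in the cubic case by minimizing an energy, and also treated cubic–quintic models.

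These results produce one soliton. To our knowledge, the available results on the location and nondegeneracy of such solitons are perturbative, see [6, 7, 8]. In the variational theory, a discreteness or gap condition on the basic heteroclinics is a hypothesis [9, 10]. Discreteness can indeed fail. For $f(u)=u^2$ put

$$b=g^{-1/3},\qquad \Theta=b_{xxx}-4(\lambda+V)b_x-2V_x\,b. \tag{3}$$

It was shown in [11] that (1) reduces to an autonomous equation when $\Theta\equiv0$, and the dark solitons then form a continuum.

Our main result, Theorem 3, is that the same expression controls the solitons of every other smooth cubic lattice. If $\Theta\not\equiv 0$ and $u_+$ exists, then

$$2\le N\le N+N_{\rm deg}\le Z(\Theta), \tag{4}$$

where $Z$ is the number of sign changes per period. Before proving it, we find the exact range of $\lambda$ in which dark solitons exist for general $f$ (Theorem 1). We also characterize the cubic equations with continuous coefficients for which $N=\infty$ (Theorem 2).

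Theorem 1 uses classical tools. For (4) we continue the stable and unstable manifolds to complex values of $u$. On the imaginary axis their splitting is governed by a Beltrami equation. This yields a formula of Melnikov type which is exact up to two changes of variable.

Section 2 deals with the periodic background and Section 3 with existence. The solitons are counted in Section 4. Section 5 treats cubic and photorefractive examples, and Section 6 concludes.

## 2. Existence of periodic solutions

For a continuous $T$-periodic function $q$, let $\Lambda(q)$ be the lowest $T$-periodic eigenvalue of $-d^2/dx^2+q$. It is the only eigenvalue with a positive eigenfunction. It is continuous and strictly increasing in $q$, and it lies between the minimum and the mean of $q$. Let $f_\infty=\lim_{u\to\infty}f(u)$, and set $\Lambda(V+f_\infty g)=\infty$ if $f_\infty=\infty$. The following criterion is of Brezis–Oswald type [12].

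**Proposition 1.** *Equation (1) has a positive $T$-periodic solution $u_+$ if and only if*

$$\Lambda(V+f(0)g)<-\lambda<\Lambda(V+f_\infty g). \tag{5}$$

*This solution is unique.*

*Proof.* If $u_+$ exists, then $-\lambda=\Lambda(V+gf(u_+))$, which gives (5).

Conversely, assume (5) and choose $c<f_\infty$ with $\Lambda(V+cg)>-\lambda$. Let $\psi_0$ and $\psi_1$ be positive eigenfunctions for $V+f(0)g$ and $V+cg$. For small $\varepsilon>0$, the functions $\varepsilon\psi_0\le\psi_1/\varepsilon$ are periodic lower and upper solutions. Hence there is a periodic solution $u_+$ between them [13].

Following [5, 14], we divide by $u_+$. The substitution $u=u_+w$, $y=\int_0^xu_+^{-2}$ turns (1) into

$$w''=F(y,w):=w\,G(y,w),\qquad G=g\,u_+^4\,\big(f(u_+w)-f(u_+)\big). \tag{6}$$

The function $G$ has period $L=\int_0^Tu_+^{-2}$ in $y$ and is even in $w$. Moreover $G(y,1)=0$, and $G_w>0$ for $w>0$. A positive periodic solution of (6) therefore has maximum at most $1$ and minimum at least $1$. This proves uniqueness. ∎

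## 3. Existence of dark solitons

Assume (5). Dark solitons are the solutions of (6) with $w(\pm\infty)=\pm1$. Fix $\ell_0>0$ such that

$$(\pi/\ell_0)^2<-\max_yG(y,1/2). \tag{7}$$

By Sturm comparison, a positive solution of (6) exceeds $1/2$ somewhere in every interval of length $\ell_0$.

**Lemma 1.** *Let $I=(s,t)$, with $-\infty\le s<t\le\infty$ and $t-s\ge\ell_0$. There is exactly one bounded solution $w_I$ of (6) that is positive in $I$ and vanishes at the finite endpoints. We have $w_{\mathbb R}=1$, and $w_I-1$ and $w_I'$ decay exponentially at an infinite endpoint. The slope at a finite endpoint depends continuously on $(s,t)$, also where the other endpoint is infinite.*

*Proof.* Where a solution exceeds $1$ it is strictly convex, so it keeps growing, at least linearly, in one direction. Hence any solution as in the statement satisfies $0<w\le1$ and is concave. On $\mathbb R$ it is constant, and so equals $1$. On a half-line it is monotone, and by (6) its limit is $1$. The convergence is exponential because $\min_yF_w(y,1)>0$.

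Suppose that $w$ and $\tilde w$ are two solutions, and that $w>\tilde w$ on a maximal interval. There the Wronskian $w'\tilde w-w\tilde w'$ has derivative $w\tilde w\,(G(y,w)-G(y,\tilde w))>0$. But it is nonnegative at the left end and nonpositive at the right end, since its limit at an infinite end is zero. This contradiction proves uniqueness.

For bounded $I$, existence follows from the lower solution $\frac12\sin\frac{\pi(y-s)}{t-s}$ and the upper solution $1$. These solutions are bounded in $C^2$, and their limits are nonzero by the remark after (7). Compactness and uniqueness give the remaining assertions. ∎

Let $w_0\in1+H^2(s_0,\infty)$ be a solution of (6). When $f(u)=u^2$ we allow complex values. We call $w_0$ *regular* if

$$\eta''=F_w(y,w_0)\,\eta \tag{8}$$

has no nonzero solution in $H^2(s_0,\infty)$ with $\eta(s_0)=0$.

**Lemma 2.** *(i) If $w_0$ is positive on $(s_0,\infty)$, it is regular.*

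*(ii) Let $w_0$ be regular and $\varepsilon>0$ small. For $(s,\xi)$ near $(s_0,w_0(s_0))$ there is exactly one solution near $w_0$ in $1+H^2(s_0-\varepsilon,\infty)$ with $w(s)=\xi$. This solution and its slope $P(s,\xi)=w'(s)$ are $C^1$ in $(s,\xi)$, and holomorphic in $\xi$ in the complex case. Moreover*

$$P_s+PP_\xi=F(s,\xi). \tag{9}$$

*Proof.* (i) Otherwise there is a real solution $\eta\in H^2$ of (8) with $\eta(s_0)=0$ that is positive on a maximal interval $(s_0,t)$, $t\le\infty$. The function $\eta'w_0-\eta w_0'$ has derivative $w_0^2G_w\eta>0$ there. It is nonnegative at $s_0$ and nonpositive at $t$, a contradiction.

(ii) The map $\eta\mapsto(\eta''-F_w(y,w_0)\eta,\ \eta(s_0))$ is injective on $H^2(s_0,\infty)$. It is a compact perturbation of the isomorphism obtained by replacing $w_0$ with $1$, so it is invertible. The implicit function theorem parametrizes the nearby solutions by $c=w(s_0)$. We continue them slightly to the left and solve $w(s;c)=\xi$ for $c$. Each of them satisfies $w'(s)=P(s,w(s))$ for all $s$ near $s_0$, and differentiation gives (9). ∎

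Let $w_s$ equal $w_{(s,\infty)}$ to the right of $s$ and $-w_{(-\infty,s)}$ to the left. Put $p_\pm(s)=w_s'(s\pm0)>0$. The fundamental dark solitons are exactly the functions $w_s$ with $p_+(s)=p_-(s)$. We define the Peierls–Nabarro energy

$$E(s)=\int_{\mathbb R}\Big(\tfrac12w_s'^2+W(y,w_s)\Big)dy,\qquad W(y,w)=\int_1^wF(y,r)\,dr .$$

**Lemma 3.** *The function $E$ is $L$-periodic and of class $C^2$, and*

$$E'=\tfrac12(p_+^2-p_-^2). \tag{10}$$

*If $E'(s)=0$, the soliton $w_s$ is nondegenerate if and only if $E''(s)\ne0$.*

*Proof.* Apply Lemma 2 to the right half of $w_s$, and its mirror image to the left half. Call the slope functions $P^+$ and $P^-$. The nearby solutions with $\xi=0$ keep their sign on their half-lines, so by Lemma 1 they are halves of the functions $w_s$. Thus these halves are $C^1$ in $s$, and $p_\pm(s)=P^\pm(s,0)$.

We have $\partial_sw_s=-p_\pm$ at $y=s\pm0$. After an integration by parts, the right half contributes $\frac12p_+^2-W(s,0)$ to $E'$, and the left half contributes $-\frac12p_-^2+W(s,0)$. This is (10).

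At a critical point, (9) gives $E''=-p_+^2\,(P^+_\xi-P^-_\xi)(s,0)$. The solutions of (8) that are square integrable near $\pm\infty$ are the multiples of $\partial_\xi w$, whose Cauchy data at $s$ are $(1,P_\xi^\pm(s,0))$. The last assertion follows. ∎

**Theorem 1.** *Equation (1) has a dark soliton if and only if (5) holds. In that case:*

*(i) $N\ge2$. If $V$ and $g$ are even, exactly one fundamental dark soliton is odd about $0$, and exactly one is odd about $T/2$.*

*(ii) If $E$ is not constant, then for every odd $k\ge3$ there are infinitely many dark solitons with exactly $k$ zeros, distinct modulo translations.*

*Proof.* Necessity follows from Proposition 1. Conversely, a periodic function $E$ has at least two critical points per period. For even coefficients, uniqueness and reflection give $p_+=p_-$ at $0$ and $L/2$. This proves (i).

For (ii) we use Nehari's gluing method [15]. By (10) there are $r_1<r_2$ at which $p_+-p_-$ has opposite signs. For large $n$ take $s_i\in[r_1,r_2]+inL$ for $1\le i\le k$, and put $s_0=-\infty$, $s_{k+1}=\infty$. On $(s_i,s_{i+1})$ place the function $(-1)^{i+1}w_{(s_i,s_{i+1})}$. The result solves (6) if all the numbers

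$$d_i=|w'_{(s_i,s_{i+1})}(s_i)|-|w'_{(s_{i-1},s_i)}(s_i)|$$

vanish. By Lemma 1 they are continuous in $(s_1,\dots,s_k)$, and $d_i-(p_+-p_-)(s_i)\to0$ uniformly as $n\to\infty$. So for all large $n$, each $d_i$ has opposite signs on the two faces $s_i=r_1+inL$ and $s_i=r_2+inL$. The Poincaré–Miranda theorem gives a common zero. The distances between the zeros of these solitons tend to infinity with $n$. ∎

## 4. The number of dark solitons

In this section $f(u)=u^2$. Condition (5) reads $\lambda<-\Lambda(V)$, and (6) becomes

$$w''=a(y)(w^3-w),\qquad a=g\,u_+^6 . \tag{11}$$

The letters $c$ and $C$ in estimates denote positive constants that depend only on the equation.

### 4.1. Complex solutions

Let $\Gamma=\{\xi\in\mathbb C:\operatorname{Re}\xi\ge0,\ \operatorname{Im}\xi\ge0\}$.

**Definition 1.** A solution of (11) on $[s,\infty)$ is *admissible* if it is bounded, takes values in $\Gamma$, and is not identically zero.

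Writing $w=w_1+iw_2$, we have

$$w_1''=a(w_1^2-3w_2^2-1)w_1,\qquad w_2''=a(3w_1^2-w_2^2-1)w_2 . \tag{12}$$

Each component of a $\Gamma$-valued solution is a nonnegative solution of a linear equation. It is therefore identically zero or positive in the interior of its domain. We record two consequences.

**(A)** *If $w$ is admissible, then $w_1>0$ on $(s,\infty)$, and $w_1$ exceeds $1/2$ somewhere in every interval of length $\ell_0$.* Indeed, if $w_1\equiv0$, then $w_2$ would oscillate by (12). The second claim follows from (7), (12) and Sturm comparison.

**(B)** The current $j=\operatorname{Im}(\bar ww')$ of a $\Gamma$-valued solution satisfies

$$j'=2a|w|^2w_1w_2\ge0 . \tag{13}$$

Suppose that $w$ is defined and bounded near $+\infty$ or near $-\infty$. Every limit of its translates by multiples of $L$ towards that end has constant current. By (13), *such a limit has one component identically zero, and hence $j\to0$ at that end.* The same argument applies to $\Phi''=a_*\Phi^3$ with a constant $a_*>0$.

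**Lemma 4.** *Every admissible solution with $w(s)=\xi$ satisfies*

$$|w(y)|\le C/\delta(y),\qquad \delta(y)=\min\Big\{1,\ y-s+\frac1{1+|\xi|}\Big\}, \tag{14}$$

$$|w'(s)|\le C(1+|\xi|)^2,\qquad |w(y)-1|+|w'(y)|\le Ce^{-c(y-s)}\quad(y\ge s+1). \tag{15}$$

*Proof.* We prove (14) by rescaling, in the manner of [16]. Suppose that $K_n=\sup\delta_n|w^{(n)}|\to\infty$ along a sequence of admissible solutions with data $(s_n,\xi_n)$. Choose $y_n$ such that $m_n=|w^{(n)}(y_n)|$ satisfies $m_n\delta_n(y_n)\ge K_n/2$, and put

$$\Phi_n(t)=m_n^{-1}w^{(n)}(y_n+t/m_n),\qquad t\ge t_n:=m_n(s_n-y_n).$$

Since $\delta_n$ is 1-Lipschitz, $|\Phi_n|\le4$ wherever $|t|\le m_n\delta_n(y_n)/2$. If $t_n$ stays bounded, then

$$|\Phi_n(t_n)|\le\frac1{m_n\delta_n(s_n)}\le\frac2{m_n\delta_n(y_n)}\to0 .$$

A subsequence therefore converges to a bounded $\Gamma$-valued solution of $\Phi''=a_*\Phi^3$, with $a_*>0$ and $|\Phi(0)|=1$. It is defined either on $\mathbb R$, or on a half-line $[t_*,\infty)$ with $\Phi(t_*)=0$.

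By (B), a limit of translates of $\Phi$ towards $+\infty$ has one zero component. Its other component is bounded and convex or concave on $\mathbb R$, hence constant, hence zero. Conservation of energy now gives $\Phi'^2=\frac12a_*\Phi^4$. A zero of $\Phi$ would force $\Phi\equiv0$, which excludes the half-line. On $\mathbb R$ we get $(1/\Phi)'=\pm\sqrt{a_*/2}$, which contradicts $\operatorname{Re}(1/\Phi)\ge0$. This proves (14). The bound on $w'(s)$ follows by interpolation between $w$ and $w''$ on $[s,s+\delta(s)]$.

Next, a nonzero bounded $\Gamma$-valued solution of (11) on $\mathbb R$ has $j\equiv0$ by (B). It is then real by (A) and (13), so it equals $1$ by Lemma 1. By (14), (A) and compactness, it follows that $w(y)\to1$ as $y-s\to\infty$, uniformly over all admissible solutions. Once $|w-1|$ is small,

$$(|w-1|^2)''\ge2a\operatorname{Re}\big(w(w+1)\big)\,|w-1|^2\ge c\,|w-1|^2 .$$

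The maximum principle and interpolation complete the proof of (15). ∎

**Proposition 2.** *For every $s\in\mathbb R$ and $\xi\in\Gamma$ there is exactly one admissible solution with $w(s)=\xi$. It is regular, it depends continuously on $(s,\xi)$ in the topology of Lemma 2, and it is real if $\xi$ is real.*

*Proof.* Let $w$ and $\tilde w$ be two such solutions. Their difference $\eta$ lies in $H^2$, vanishes at $s$, and solves

$$\eta''=q\eta,\qquad q=a(w^2+w\tilde w+\tilde w^2-1).$$

Multiplying by $\bar\eta$ and integrating, we obtain $\int_s^\infty\operatorname{Im}q\,|\eta|^2=0$. Products of two elements of $\Gamma$ have nonnegative imaginary part. So $\operatorname{Im}q>0$ on $(s,\infty)$, and hence $\eta=0$, unless both solutions are real. If both are real, the Wronskian argument of Lemma 1 applies. The same computation with $\tilde w=w$, together with Lemma 2(i), proves regularity.

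By Lemma 4 and (A), a sequence of admissible solutions with convergent $(s,\xi)$ has a subsequence converging in $1+H^2$ to an admissible solution. This gives continuity. It also shows that the set of attained values $\xi$ is closed.

Let $w_0$ be admissible, with either $w_0(s)\in\operatorname{int}\Gamma$ or $w_0\equiv1$. Choose $Y\ge s$ such that $|w_0-1|<1/10$ on $[Y,\infty)$, taking $Y=s$ in the second case. For $\xi\in\operatorname{int}\Gamma$ near $w_0(s)$, Lemma 2 gives a solution $w$ uniformly close to $w_0$. Then $w_1>0$ on $[s,\infty)$ and $w_2>0$ on $[s,Y]$. On $[Y,\infty)$ the coefficient in the second equation of (12) is positive and $w_2\to0$, so $w_2\ge0$ by the maximum principle. Thus $w$ is admissible.

The attained values therefore form a nonempty, open and relatively closed subset of $\operatorname{int}\Gamma$. By closedness, every $\xi\in\Gamma$ is attained.

Finally, if $\xi$ is real, then $j(s)=\xi w_2'(s)\ge0$. Since $j$ is nondecreasing with limit zero, $j\equiv0$ and $w$ is real. ∎

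Let $P^+(s,\xi)=w'(s)$ for this solution, and extend $P^+$ to $\operatorname{Re}\xi\ge0$ by conjugation. Applying the same construction to $-w(-y)$, we obtain, for $\operatorname{Re}\xi\le0$, the slope $P^-(s,\xi)$ of a solution with $w(s)=\xi$ and $w(-\infty)=-1$.

By Proposition 2, these functions agree locally with those of Lemma 2. (Near a real solution, the latter commute with conjugation by uniqueness.) Hence $P^\pm$ extend near each point of their domains to $C^1$ functions that are holomorphic in $\xi$ and satisfy (9). Moreover

$$P^\pm(s,\bar\xi)=\overline{P^\pm(s,\xi)},\qquad \operatorname{Re}P^\pm(s,iv)>0\quad(v\in\mathbb R). \tag{16}$$

For $P^+$, the inequality holds because $w_1$ solves a linear equation, vanishes at $s$ and is positive afterwards. For $P^-$ it follows by reflection.

### 4.2. Finiteness

The use of Liouville's theorem in the next proof is modelled on Ushiki's argument against saddle connections of entire maps [17].

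**Theorem 2.** *Let $f(u)=u^2$ and $\lambda<-\Lambda(V)$.*

*(i) If $a=gu_+^6$ is constant, the dark solitons are the functions $u_+\tanh\big(\sqrt{a/2}\,(y-s)\big)$, $s\in\mathbb R$.*

*(ii) Otherwise $2\le N<\infty$, and the conclusion of Theorem 1(ii) holds.*

*Proof.* Part (i) follows from conservation of energy. For (ii), suppose that critical points $s_n\ne s_*$ of $E$ converge to $s_*$. The numbers $\xi_n=w_{s_n}(s_*)$ are nonzero and tend to zero. The local extensions of $P^\pm$ satisfy

$$P^+(s_*,\xi_n)=w_{s_n}'(s_*)=P^-(s_*,\xi_n).$$

Hence $P^+(s_*,\cdot)=P^-(s_*,\cdot)$ near $0$. The two local families of solutions therefore coincide, and $p_+=p_-$ near $s_*$. So the set of accumulation points of critical points is open as well as closed, and it equals $\mathbb R$.

By analytic continuation, $P^+(s,\cdot)$ and $P^-(s,\cdot)$ agree on the whole imaginary axis for every $s$. Together they form an entire function. It grows at most quadratically by (15), and it vanishes at $\pm1$. It thus equals $p_+(s)(1-\xi^2)$. Substitution in (9) gives $p_+'-2p_+^2\xi=-a\xi$ for all $\xi$. Hence $p_+$ and $a=2p_+^2$ are constant, contrary to the hypothesis. ∎

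Every positive continuous periodic $a$ arises in (11): take $g=a$ and $\lambda+V=-a$. So, for the quartic double well, discreteness of the kind assumed in [9] holds for every nonconstant coefficient.

### 4.3. The upper bound

For a continuous function $\varphi$ of period $\ell$, let $Z(\varphi)$ be the supremum of the even numbers $n$ for which $\varphi$ has strictly alternating signs at some points $t_1<\dots<t_n<t_1+\ell$. In the next statement we regard $E$ as a function of the position $x$ of the zero.

**Theorem 3.** *Let $f(u)=u^2$, $V\in C^1$, $g\in C^3$ and $\lambda<-\Lambda(V)$. There are $\ell>0$, an increasing $C^1$ diffeomorphism $\sigma$ of $\mathbb R$ and an increasing homeomorphism $h$ of $\mathbb R$, with $\sigma(x+T)=\sigma(x)+\ell$ and $h(t+\ell)=h(t)+T$, such that*

$$\frac{dE}{dx}=\frac{\sigma_x(x)}2\int_{\mathbb R}\operatorname{sech}^2\big(\sigma(x)-t\big)\,(b^2\Theta)(h(t))\,dt . \tag{17}$$

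*If $\Theta\not\equiv0$, then $2\le N\le N+N_{\rm deg}\le Z(\Theta)$.*

We use the change of variables $u=\sqrt{2b}\,U$, $dX=dx/b$ of [11]. With primes now denoting $d/dX$, equation (1) becomes

$$U''=QU+2U^3,\qquad Q=(\lambda+V)b^2-\tfrac12bb_{xx}+\tfrac14b_x^2,\qquad Q'=-\tfrac12b^2\Theta. \tag{18}$$

Let $L_*$ be the period in $X$, and let $U_+=u_+/\sqrt{2b}$. Then $U=U_+w$ and $dy=dX/(2U_+^2)$. In the new variables, the slope functions of Section 4.1 are

$$\Pi^\pm(X,\xi)=\frac{U_+'}{U_+}\,\xi+\frac1{2U_+}P^\pm\Big(y,\frac\xi{U_+}\Big).$$

They have the same regularity as $P^\pm$ and satisfy (16). Equations (9) and (10) become

$$\Pi^\pm_X+\Pi^\pm\Pi^\pm_\xi=Q\xi+2\xi^3,\qquad \frac{dE}{dX}=\Pi^+(X,0)^2-\Pi^-(X,0)^2 . \tag{19}$$

**Lemma 5.** *As $|\xi|\to\infty$ with $\pm\operatorname{Re}\xi\ge0$, uniformly in $X$ and $\arg\xi$,*

$$\Pi^\pm(X,\xi)=-\xi^2-\frac{Q(X)}2-\frac{Q'(X)}{2\xi}+o\big(|\xi|^{-1}\big). \tag{20}$$

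*Proof.* By reflection and conjugation it suffices to treat $\Pi^+$ with $\xi\in\Gamma$. Let $U$ be the corresponding solution, with $U(s)=\xi$. Since $\operatorname{Re}U\ge0$, estimate (15) gives, independently of $\xi$,

$$\operatorname{Re}\int_{X}^{X+t}U\ge ct-C\qquad(X\ge s,\ t\ge0). \tag{21}$$

As in the theory of the second Painlevé equation, put $R=U'+U^2+Q/2$. Then $R'=2UR+Q'/2$. Since $R$ is bounded,

$$R(X)=-\frac12\int_0^\infty Q'(X+t)\,K_X(t)\,dt,\qquad K_X(t)=\exp\Big(-2\int_X^{X+t}U\Big). \tag{22}$$

By (21), $|R|\le C$. The function $\zeta=1/U$ therefore satisfies $\zeta'=1+(Q/2-R)\zeta^2=1+O(|\zeta|^2)$.

Fix a small $\varepsilon>0$. Let $|\xi|\ge1/\varepsilon$, $0\le t\le\varepsilon$ and $\rho=t+1/|\xi|$. A continuity argument gives $|\zeta(s+t)|\le2\rho$, and then $\zeta(s+t)=t+1/\xi+O(\rho^3)$. Since $\operatorname{Re}(1/\xi)\ge0$, we have $|t+1/\xi|\ge\rho/\sqrt2$. Hence $U(s+t)=(t+1/\xi)^{-1}+O(\rho)$, and

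$$K_s(t)=(1+\xi t)^{-2}\big(1+O(\rho^2)\big)=(1+\xi t)^{-2}+O(|\xi|^{-2}).$$

For $t\ge\varepsilon$, (21) now gives $|K_s(t)|\le C|\xi|^{-2}e^{-ct}$. Consequently

$$R(s)=-\frac12\int_0^\infty\frac{Q'(s+t)}{(1+\xi t)^2}\,dt+O(|\xi|^{-2}).$$

We have $\int_0^\infty(1+\xi t)^{-2}dt=1/\xi$ and $|1+\xi t|^2\ge1+|\xi|^2t^2$. As $Q'$ is bounded and uniformly continuous, $R(s)=-Q'(s)/(2\xi)+o(|\xi|^{-1})$ uniformly. This is (20). ∎

The next lemma is an instance of Schoenberg's variation diminishing property (see [18] for the periodic theory). We include a proof.

**Lemma 6.** *Let $\varphi\not\equiv0$ be continuous and $\ell$-periodic. Then $M=\frac12\operatorname{sech}^2*\,\varphi$ has at most $Z(\varphi)$ zeros per period, counted with multiplicity.*

*Proof.* The convolution multiplies $e^{i\nu t}$ by

$$\frac{\pi\nu/2}{\sinh(\pi\nu/2)}=\prod_{n\ge1}\Big(1+\frac{\nu^2}{4n^2}\Big)^{-1}. \tag{23}$$

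In particular, $M$ is real analytic and not identically zero. Put $A_n=(1-\partial/2n)(1+\partial/2n)$.

For periodic $\psi\in C^1$ and real $\gamma\ne0$, the mean value theorem applied to $e^{\gamma t}\psi$ gives $Z(\psi'+\gamma\psi)\ge Z(\psi)$. Thus $A_n^{-1}$ does not increase $Z$. By (23), $A_1\cdots A_kM$ is the uniform limit of $A_{k+1}^{-1}\cdots A_n^{-1}\varphi$ as $n\to\infty$. Hence $Z(A_1\cdots A_kM)\le Z(\varphi)$ for every $k$.

List the zeros of $M$ in a period, weighted by their multiplicities $m_i$, and apply the first order factors one at a time. At each step, lower the weight of every listed zero by one and discard it if the weight reaches zero. By Rolle's theorem, each gap between consecutive zeros of the old list, taken cyclically, contains a zero of odd order of the new function. Add one such zero per gap, with weight one.

The weights never exceed the multiplicities, and the total weight stays equal to $\sum m_i$. After at least $\max m_i$ steps, all listed zeros have weight one and odd order. So $Z(A_1\cdots A_kM)\ge\sum m_i$ for large $k$. ∎

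We also need the measurable Riemann mapping theorem in the following form [19]. Let $\Sigma=\{z:|\operatorname{Im}z|<\pi/2\}$, which is conformally a disc, and let $\mu\in C^1(\Sigma)$ satisfy $\sup|\mu|<1$. Then the equation $\chi_{\bar z}=\mu\chi_z$ has a solution $\chi$ that is an orientation preserving $C^1$ diffeomorphism of $\Sigma$. It extends to a homeomorphism of the closed strip with its two ends added. Every $C^1$ solution has the form $H\circ\chi$ with $H$ holomorphic. Composing with an automorphism of $\Sigma$, we may assume that $\chi$ fixes both ends. It is then unique up to a real additive constant.

*Proof of Theorem 3.*

*Step 1: a complex extension of $E$.* For $(X,v)\in\mathbb R^2$ put

$$D=(\Pi^+-\Pi^-)(X,iv),\qquad B=\tfrac12(\Pi^++\Pi^-)(X,iv).$$

Subtracting the equations (19) for $\Pi^+$ and $\Pi^-$ gives $D_X=i(BD)_v$. So there is a function $S$ on $\mathbb R^2$ with

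$$S_X=BD,\qquad S_v=-iD,\qquad S(X,0)=\tfrac12E .$$

By (16),

$$\operatorname{Im}S(X,v)=-\frac12\int_{-v}^vD(X,r)\,dr .$$

This function is $L_*$-periodic in $X$ and odd in $v$.

*Step 2: boundary values.* By Cauchy's theorem, the integral of $\Pi^+$ from $-iv$ to $iv$ can be taken along the right semicircle, and that of $\Pi^-$ along the left one. In their difference the polynomial terms of (20) cancel. The integrals of $d\xi/\xi$ are $i\pi$ and $-i\pi$. Hence $\int_{-v}^vD\,dr\to-\pi Q'(X)$ as $v\to+\infty$, that is,

$$\operatorname{Im}S(X,v)\to\pm\frac\pi2Q'(X)\quad\text{as }v\to\pm\infty,\ \text{uniformly in }X. \tag{24}$$

*Step 3: the Beltrami equation.* Put $v=-\tan\tau$, $z=X+i\tau\in\Sigma$ and $\beta=B/(1+v^2)$. Then $S_X=-i\beta S_\tau$, or equivalently

$$S_{\bar z}=\mu S_z,\qquad \mu=\frac{\beta-1}{\beta+1}.$$

The function $\beta$ is $C^1$ and periodic in $X$. It has positive real part by (16), and it tends to $1$ uniformly as $|\tau|\to\pi/2$ by (20). Therefore $\sup|\mu|<1$, and $S=H\circ\chi$ with $H$ holomorphic in $\Sigma$.

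Since $\mu(\bar z)=\overline{\mu(z)}$, uniqueness gives $\overline{\chi(\bar z)}=\chi(z)+c_0$ with $c_0$ real. Taking real parts at a real point shows that $c_0=0$. In the same way, periodicity gives $\chi(z+L_*)=\chi(z)+\ell$ for a real constant $\ell$.

So $\chi$ restricts on $\mathbb R$ to an increasing $C^1$ diffeomorphism $\sigma$, and $\ell>0$. On the upper edge, $\chi^{-1}(t+i\pi/2)=h(t)+i\pi/2$, where $h$ is an increasing homeomorphism with $h(t+\ell)=h(t)+L_*$.

*Step 4: the formula.* The harmonic function $\operatorname{Im}H$ is $\ell$-periodic and vanishes on $\mathbb R$. By (24) it is continuous up to the upper edge, where it equals $-\frac\pi2\varphi$ with $\varphi=Q'\circ h$. In terms of the Fourier coefficients $\varphi_\nu$, $\nu\in(2\pi/\ell)\mathbb Z$,

$$\operatorname{Im}H(t+i\tau)=-\frac\pi2\sum_\nu\varphi_\nu\frac{\sinh\nu\tau}{\sinh(\pi\nu/2)}\,e^{i\nu t},$$

where the quotient is $2\tau/\pi$ for $\nu=0$. On the real axis $H'=\partial_\tau\operatorname{Im}H$, so (23) gives $H'=-\frac12\operatorname{sech}^2*\,\varphi$. Since $E=2H\circ\sigma$ and $Q'=-\frac12b^2\Theta$, we obtain (17) on returning to the variable $x$.

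*Step 5: the count.* Let $\Theta\not\equiv0$. By Lemma 3 and $\sigma_x>0$, the fundamental dark solitons correspond to the real zeros of $H'$, and the degenerate ones to its multiple zeros. Lemma 6 gives $N+N_{\rm deg}\le Z(\varphi)=Z(\Theta)$. The lower bound is Theorem 1(i). ∎

## 5. Applications

### 5.1. Dark solitons in the cubic NLS equation

We begin with optical lattices. Here $g$ is constant and $\Theta=-2bV_x$.

**Corollary 1.** *Let $f(u)=u^2$, let $g$ be constant, and let $V\in C^1$ be nonconstant.*

*(i) If $Z(V_x)=2$, then for every $\lambda<-\Lambda(V)$ there are exactly two fundamental dark solitons per period, and both are nondegenerate. For $V=V_0\cos\omega x$, with any $V_0\neq0$ and $\omega>0$, one is odd about a maximum of $V$ and the other about a minimum.*

*(ii) If $Z(V_x)<\infty$, then $N=Z(V_x)$ for all sufficiently negative $\lambda$. Thus the bound (4) is attained for every even value of $Z(\Theta)\ge2$.*

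*Proof.* Part (i) follows from Theorems 1 and 3.

For (ii), let $\lambda<-\max V$, and define $0<k_0<k_1$ by $2k_0^2=-\max Q$ and $2k_1^2=-\min Q$. On $[s,\infty)$, the functions $k_0\tanh k_0(X-s)$ and $k_1\tanh k_1(X-s)$ are ordered lower and upper solutions of (18). By the uniqueness in Lemma 1, they enclose the bounded positive solution that vanishes at $s$. The same holds on the left of $s$. Formula (22) and its mirror image give

$$\Pi^+(s,0)-\Pi^-(s,0)=-\frac12\int_{\mathbb R}Q'(s+t)K_s(t)\,dt,\qquad \operatorname{sech}^2k_1t\le K_s(t)\le\operatorname{sech}^2k_0t .$$

As $\lambda\to-\infty$, the function $Q'$ does not change, while $k_0\to\infty$ and $k_1/k_0\to1$. Hence $k_0(\Pi^+-\Pi^-)(s,0)\to-Q'(s)$. So $E'$ eventually has at least $Z(V_x)$ sign changes. ∎

Nondegeneracy is the hypothesis of the multifront construction of Bengel and de Rijk [7], who verified it for the defocusing equation with a sufficiently small cosine potential. Corollary 1 provides it at every depth.

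We turn to nonlinear lattices, the setting of [3, 4, 5].

**Corollary 2.** *Let $f(u)=u^2$, $V=0$ and $\lambda<0$.*

*(i) For continuous $g$, we have $N=\infty$ if and only if*

$$g(x)=g_0\Big(1+\alpha\cos\big(2\sqrt{|\lambda|}\,(x-x_0)\big)\Big)^{-3}$$

*for some $g_0>0$, $0\le\alpha<1$ and $x_0\in\mathbb R$.*

*(ii) Let $g=g_0(1+\alpha\cos\omega x)^{-3}$, with $0<\alpha<1$, $T=2\pi/\omega$ and $\omega\ne2\sqrt{|\lambda|}$. Then $N=2$ and $N_{\rm deg}=0$.*

*(iii) Let $g=g_0(1+\alpha\cos\omega x)$, with $0<\alpha<1$ and $T=2\pi/\omega$. Then $2\le N\le4$. Moreover $N=2$ and $N_{\rm deg}=0$ whenever $\kappa=4|\lambda|/\omega^2$ lies outside the interval $\big(\frac{1-3\alpha}{1+\alpha},\frac{1+3\alpha}{1-\alpha}\big)$.*

*Proof.* (i) If $N=\infty$, then $a=gu_+^6$ is constant by Theorem 2. Thus $(u_+)_{xx}=\lambda u_++au_+^{-3}$, which implies $(u_+^2)_{xxx}=4\lambda(u_+^2)_x$. Solving this equation and using $g=au_+^{-6}$ gives the stated form. Conversely, such a $g$ has $\Theta\equiv0$, so $E$ is constant by (17).

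(ii) Here $\Theta=g_0^{-1/3}\alpha\omega(\omega^2+4\lambda)\sin\omega x$, so $Z(\Theta)=2$.

(iii) With $\gamma=1+\alpha\cos\omega x$, direct differentiation gives

$$\Theta=\frac{\alpha\omega^3}{27g_0^{1/3}}\,\gamma^{-10/3}\sin\omega x\,\Big[(9\kappa-1)\gamma^2+20\gamma-28(1-\alpha^2)\Big].$$

The bracket is strictly increasing for $0<\gamma<2$, so $Z(\Theta)\le4$. At $\gamma=1\pm\alpha$ it equals $9(1\pm\alpha)\big[\kappa(1\pm\alpha)-1\pm3\alpha\big]$. It therefore changes sign only when $\kappa$ lies in the stated interval. ∎

The coefficients in (i) are those of the explicit example in [4, 11]. Up to translation, that example is thus the only nonconstant nonlinear lattice with a continuum of fundamental dark solitons. It also shows that $Z(\Theta)$ cannot be replaced by $Z(g_x)$ in (4).

### 5.2. Dark solitons in the photorefractive NLS equation

Let $f(u)=u^2/(1+u^2)$ and $V=0$. By Theorem 1, for any positive continuous periodic $g$, dark solitons exist if and only if

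$$-\Lambda(g)<\lambda<0,$$

and then $N\ge2$.

For the example $g=2+6\cos^2x$ of [4] we have $2<\Lambda(g)\le5$. The existence range is an interval containing $[-2,0)$, which extends the range of approximately $[-0.39,0)$ given there. The second range stated in [4], approximately $(-8,-7.60]$, has to be discarded, because no positive periodic solution exists for these values of $\lambda$.

## 6. Conclusions

For every nonlinearity satisfying (2), dark solitons exist exactly when the periodic background does, and at least two per period are fundamental. For the cubic equation there are finitely many fundamental ones per period unless $gu_+^6$ is constant. For smooth coefficients, the exact formula (17) bounds their number by the number of sign changes of $\Theta$. This determines all fundamental dark solitons of sinusoidal optical lattices, at every depth and chemical potential.

The upper bound uses the cubic structure, through the invariant quadrant of Section 4.1 and the expansion (20). We do not know whether a similar bound holds for saturable nonlinearities.
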